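\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tto}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
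\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Derived presentations]{Derived presentations of tensor categories and symmetric abelian envelopes without the quotient property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M05, 18E10, 18G80}
\keywords{Tensor category, abelian envelope, quotient property, homological kernel, hereditary category}

\begin{abstract}
We prove a recognition theorem for abelian envelopes of rigid monoidal categories. It strictly extends Coulembier's criterion, replacing the quotient property by tensor-nilpotence of extension classes. We deduce that every extension-closed rigid monoidal subcategory of a hereditary tensor category has an abelian envelope. Over every field, this yields a \emph{symmetric} abelian envelope containing a \emph{simple} object which receives no non-zero morphism from the original category. This disproves the conjecture of Coulembier, Etingof, Ostrik and Pauwels in the symmetric setting and answers two questions of Flake, Gruber and Heidersdorf.
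\end{abstract}

\maketitle

\section*{Introduction}

Tensor categories are often constructed by completing a simpler rigid monoidal category $\ba$. The completion $u:\ba\to\bT$ is a (weak) abelian envelope if exact monoidal functors from $\bT$ to other tensor categories correspond to faithful monoidal functors from $\ba$. The standard tool for establishing this universal property is Coulembier's theorem \cite[Corollary~4.4.4]{PreTop}, which generalises \cite[Theorem~9.2.2]{EHS}. It has two hypotheses. Condition (F) says that $u$ is full up to covers. Condition (G), the \emph{quotient property}, says that each object of $\bT$ is a quotient of an object from $\ba$.

Abelian envelopes with the quotient property were characterised intrinsically in \cite{CEOP}, where it was also conjectured that there are no others \cite[Conjecture~2.2.2]{CEOP}. In \cite{HomKer} it was shown that a weak abelian envelope exists precisely when the faithful monoidal functors from $\ba$ to tensor categories realise exactly one `homological kernel'. This uniqueness has to be verified by other means, and it can fail, see \cite{CS}.

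Recently Flake, Gruber and Heidersdorf \cite{FGH} disproved the conjecture by means of the free rigid monoidal category on one object, using a criterion based on highest weight structures and continuants. Their example has no braiding, and its simple objects are still quotients of objects from $\ba$. In \cite[\S1, Question (a) and (c)]{FGH} they ask whether there are symmetric, braided or pivotal counterexamples, and whether the quotient property always holds for simple objects.

Our main result, Theorem~\ref{ThmMain}, removes (G) from Coulembier's theorem. Conditions (G) and (F) force every class $\xi\in\Ext^1_{\bT}(\unit,M)$ to vanish after pullback along some non-zero morphism $V\to\unit$ from $\ba$. We only require this of \emph{some tensor power} $\xi^{\otimes n}$, together with derived forms of (G) and (F). The case $n=1$ is exactly Coulembier's theorem, see Lemma~\ref{LemOld}. Allowing $n>1$ makes the requirement automatic whenever $\bT$ has finite global dimension.

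Already $n=2$ gives new envelopes. By Theorem~\ref{ThmHer}, any full rigid monoidal subcategory of a hereditary tensor category which is closed under extensions has an abelian envelope, namely its closure under kernels and cokernels. In Theorem~\ref{ThmSym} we apply this to graded modules over a tensor algebra in the Delannoy category. We obtain, over every field, a symmetric abelian envelope $\ba\subset\bT$ with objects of finite length and an invertible object of $\bT$ to which no object of $\ba$ maps non-trivially. So the first question above has a positive answer and the second a negative one.

The passage to the homotopy category and the notion of a homological kernel are taken from \cite{HomKer}, and we use the theorem from \cite{PreTop} itself as an ingredient. The link between tensor-nilpotence and homological functors is familiar from tensor-triangular geometry, see \cite{Ba}. Our criterion is sufficient; we do not claim that it is necessary, or that it implies the criterion in \cite{FGH}.

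Section~\ref{SecPrel} fixes the terminology. Section~\ref{SecMain} contains the recognition theorem, which is applied to hereditary categories in Section~\ref{SecHer}. The symmetric examples are constructed in Section~\ref{SecSym}.

\section{Preliminaries}\label{SecPrel}

\subsection{Notation and conventions}

\subsubsection{} Fix a field $k$. Categories are essentially small, additive and $k$-linear, and full subcategories are closed under isomorphisms. Functors and tensor products are $k$-linear, and monoidal functors are strong. The letter $\ba$ stands for a rigid monoidal category with $\End(\unit)=k$. If $\ba$ is idempotent complete, it is a {\bf pseudo-tensor category}. For the left dual $X^\ast$ we have the adjunction
\begin{equation}\label{EqAdj}
\Hom(V\otimes X,Y)\;\simeq\;\Hom(V,Y\otimes X^\ast),
\end{equation}
which is natural in $V$ and respected by monoidal functors. We write $\cU$ for the class of non-zero morphisms $v:V\to\unit$ in $\ba$.

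\subsubsection{} A {\bf tensor category} is an abelian rigid monoidal category in which $\End(\unit)$ is a field extension of $k$. It is {\bf over $k$} if $\End(\unit)=k$. We use the following standard facts, see \cite[\S1 and \S2.1]{CEOP}. The tensor product and the dualities are exact, tensoring with a non-zero object is faithful, and $\unit$ is simple. Exact monoidal functors between tensor categories are faithful.

In particular, a faithful monoidal functor from $\ba$ to a tensor category sends every $v\in\cU$ to an epimorphism. If such a functor exists, $\cU$ is therefore closed under tensor products.

\subsection{Abelian envelopes}

\subsubsection{} We denote categories of exact, respectively faithful, monoidal functors by $[-,-]^\otimes_{ex}$ and $[-,-]^\otimes_{faith}$. A faithful monoidal functor $u:\ba\to\bT$ to a tensor category is a {\bf weak abelian envelope} if
$$-\circ u:\;[\bT,\bT_1]^\otimes_{ex}\;\to\;[\ba,\bT_1]^\otimes_{faith}$$
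is an equivalence for all tensor categories $\bT_1$. If $u$ is also full, it is an {\bf abelian envelope}. As in \cite{PreTop}, we do not require $\bT_1$ to be over $k$, so these are in particular envelopes in the sense of \cite{CEOP,FGH} when $\bT$ is over $k$.

\begin{theorem}[Coulembier, {\cite[Corollary~4.4.4]{PreTop}}]\label{ThmCo}
Let $u:\ba\to\bT$ be a monoidal functor to a tensor category and let $J$ be the ideal of morphisms it sends to zero. Suppose that
\begin{enumerate}
\item[\rm(G)] each $M\in\bT$ admits an epimorphism $u(X)\tto M$ with $X\in\ba$;
\item[\rm(F)] for each $a:u(X)\to u(Y)$, there are $q:X'\to X$ and $b:X'\to Y$ in $\ba$ with $u(q)$ an epimorphism and $a\circ u(q)=u(b)$.
\end{enumerate}
Then $\ba/J\to\bT$ is a weak abelian envelope.
\end{theorem}

\subsection{Complexes}

The bounded homotopy category $K^b\ba$ is again rigid monoidal with $\End(\unit)=k$, and contains $\ba$ in degree $0$. For a tensor category $\bT$, the bounded derived category $D^b\bT$ is rigid monoidal, and $\Ext^i_{\bT}(M,N)=\Hom_{D^b\bT}(M,N[i])$ is the Yoneda extension group. Let $\bT^{\mZ}$ be the tensor category of finitely supported $\mZ$-graded objects of $\bT$. Since $\otimes$ is exact, total cohomology $H:D^b\bT\to\bT^{\mZ}$ is monoidal by the K\"unneth formula.

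A monoidal functor $F:\ba\to\bT$, applied termwise, gives a triangulated monoidal functor $K^b\ba\to D^b\bT$ which we also denote by $F$. We set
$$H_F:=H\circ F\,:\;K^b\ba\to\bT^{\mZ}.$$
By adjunction, the ideal $\ker H_F$ of morphisms sent to zero carries the same information as the {\bf homological kernel} of $F$ from \cite{HomKer}.

\section{A recognition theorem}\label{SecMain}

In this section $u:\ba\to\bT$ is a faithful monoidal functor to a tensor category. A functor with kernel $J$ is covered by passing to $\ba/J$.

\subsection{The statement}

\subsubsection{} For $\xi\in\Ext^1_{\bT}(\unit,M)$, the tensor power $\xi^{\otimes n}:\unit\to (M[1])^{\otimes n}$ in $D^b\bT$ is a class in $\Ext^n_{\bT}(\unit,M^{\otimes n})$. We introduce three conditions.
\begin{enumerate}
\item[(G')] For each $M\in\bT$, there are $C\in K^b\ba$ and a morphism $u(C)\to M$ in $D^b\bT$ which induces an epimorphism $H^0(u(C))\tto M$.
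\item[(F')] For each $Y\in\ba$, $i\ge0$ and $a\in\Ext^i_{\bT}(\unit,u(Y))$, there is $v\in\cU$ such that $a\circ u(v)$ lies in the image of $u$ if $i=0$, and is zero if $i>0$.
\item[(N)] For each $M\in\bT$ and $\xi\in\Ext^1_{\bT}(\unit,M)$, there are $n\ge1$ and $v\in\cU$ with $\xi^{\otimes n}\circ u(v)=0$.
\end{enumerate}

\begin{theorem}\label{ThmMain}
If $u$ satisfies {\rm (G')}, {\rm (F')} and {\rm (N)}, then it is a weak abelian envelope. In particular, {\rm (G')} and {\rm (F')} suffice when $\bT$ has finite global dimension.
\end{theorem}

The proof occupies the next three subsections. First we compare with Theorem~\ref{ThmCo}.

\begin{lemma}\label{LemOld}
Conditions {\rm (G)} and {\rm (F)} hold if and only if {\rm (G')} and {\rm (F')} hold and {\rm (N)} holds with $n=1$.
\end{lemma}
\begin{proof}
By \eqref{EqAdj}, condition (F) is equivalent to the case $i=0$ of (F'). Assume (G) and (F). Then (G') is clear. A class $\xi\in\Ext^i_{\bT}(\unit,M)$ with $i>0$ is represented by a Yoneda extension ending in an epimorphism $e:E\tto\unit$, and $\xi\circ e=0$. Choose $p:u(X)\tto E$. By (F) there are $q$ and $v$ with $u(q)$ an epimorphism and $e\circ p\circ u(q)=u(v)$. Then $v\in\cU$ and $\xi\circ u(v)=0$. This gives the rest of (F'), and (N) with $n=1$.

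For the converse, (G') shows that every object of $\bT$ is a subquotient of some $u(X)$. It thus suffices to verify (G) for a subobject $K\subset u(X)$. Let $\varepsilon\in\Ext^1(N,K)$ be the class of $0\to K\to u(X)\to N\to0$. By \eqref{EqAdj} and (N) with $n=1$, there is $v:V\to\unit$ in $\cU$ with
$$0\;=\;\varepsilon\circ(u(v)\otimes N)\;=\;(u(v)\otimes K[1])\circ(u(V)\otimes\varepsilon).$$
Hence the epimorphism $u(v)\otimes K:u(V)\otimes K\to K$ extends to $u(V\otimes X)$.
\end{proof}

\subsection{Lifting morphisms}

\subsubsection{} A {\bf standard cover} of $D\in K^b\ba$ is a morphism $v\otimes D:V\otimes D\to D$ with $v\in\cU$. Standard covers are closed under composition, since
$$(v\otimes D)\circ(w\otimes V\otimes D)\;=\;(w\otimes v)\otimes D,$$
and $H_u$ sends them to epimorphisms. We say that a relation between morphisms out of $D$ or $u(D)$ holds {\bf after a cover} if it holds after precomposition with some standard cover.

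\begin{lemma}\label{LemLift}
Assume {\rm (F')} and take $C,D\in K^b\ba$.
\begin{enumerate}[label=(\roman*)]
\item Every $a:u(D)\to u(C)$ in $D^b\bT$ lies in the image of $u$ after a cover.
\item Every $b:D\to C$ in $K^b\ba$ with $u(b)=0$ is zero after a cover.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{EqAdj}, the claims for $(D,C)$ are equivalent to those for $(\unit,C\otimes D^\ast)$. It therefore suffices to treat all $D\in\ba$ and all $C$ concentrated in $\ell$ consecutive degrees, which we do by induction on $\ell$.

If $\ell=1$, we can take $D=\unit$ and $C=Y[i]$ with $Y\in\ba$. Then (i) follows from (F') and the vanishing of negative extensions. Part (ii) holds because $u$ is faithful and there are no non-zero morphisms $\unit\to Y[i]$ in $K^b\ba$ for $i\ne0$.

If $\ell>1$, naive truncation gives a distinguished triangle
$$C'\xrightarrow{\iota}C\xrightarrow{\pi}C''\xrightarrow{\delta}C'[1]$$
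such that the induction hypothesis applies to $C'$, $C''$ and their shifts.

For (i), after a cover we have $u(\pi)\circ a=u(c)$ for some $c:D\to C''$. As $u(\delta\circ c)=0$, after a further cover $\delta\circ c=0$, so that $c=\pi\circ b$ for some $b$. Then $a-u(b)=u(\iota)\circ a'$ for some $a':u(D)\to u(C')$. After one more cover $a'=u(b')$, whence $a=u(b+\iota\circ b')$.

For (ii), after a cover we have $\pi\circ b=0$, so $b=\iota\circ b'$. As $u(\iota)\circ u(b')=0$, we can write $u(b')=u(\delta[-1])\circ a''$. After a cover $a''=u(c)$, and after a further cover $b'=\delta[-1]\circ c$. Hence $b=0$.
\end{proof}

\begin{lemma}\label{LemCreator}
If $u$ satisfies {\rm (G')} and {\rm (F')}, then $H_u:K^b\ba\to\bT^{\mZ}$ satisfies {\rm (G)} and {\rm (F)}.
\end{lemma}
\begin{proof}
Condition (G) follows from (G') by taking shifts and direct sums.

By \eqref{EqAdj}, it suffices to verify (F) for a morphism $a:\unit\to H_u(C)$, that is, for a morphism $\unit\to H^0(u(C))$ in $\bT$. Let $Z\subset u(C^0)$ be the kernel of the differential, and let $E$ be the pullback of $Z\tto H^0(u(C))$ along $a$. We obtain an epimorphism $e:E\tto\unit$ and a chain map $z:E\to u(C)$ with $H(z)=a\circ e$.

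By (G'), there is $\varphi:u(D)\to E$ such that $H(\varphi)$ is an epimorphism. By Lemma~\ref{LemLift}(i), we can replace $D$ by a standard cover to achieve $e\circ\varphi=u(q)$ and $z\circ\varphi=u(b)$. Then $H_u(q)=e\circ H(\varphi)$ is an epimorphism and $a\circ H_u(q)=H_u(b)$.
\end{proof}

\subsection{Uniqueness of the homological kernel}

The last step of the following proof is an instance of the principle that homological kernels are pairwise incomparable, see \cite[Theorem~A(2)]{HomKer}.

\begin{prop}\label{PropKer}
Assume {\rm (F')} and {\rm (N)}. Then $\ker H_F=\ker H_u$ for every faithful monoidal functor $F:\ba\to\bT_1$ to a tensor category.
\end{prop}
\begin{proof}
By \eqref{EqAdj}, both inclusions can be tested on morphisms $g:\unit\to C$ in $K^b\ba$.

Assume that $H_u(g)=0$. Let $g^0:\unit\to C^0$ represent $g$, and let $d:C^{-1}\to C^0$ be the differential. We have $H_F(g)=0$ if and only if $F(g^0)$ factors through $\im F(d)$, and likewise for $u$. We can therefore replace $C$ by the two-term complex $C^{-1}\to C^0$. With $M:=\ker u(d)$, we then have a distinguished triangle
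$$M[1]\to u(C)\to H^0(u(C))\to M[2].$$
Since $H_u(g)=0$, the morphism $u(g)$ factors through some $\xi:\unit\to M[1]$. Hence $u(g^{\otimes n})$ factors through $\xi^{\otimes n}$, and (N) gives $n\geq 1$ and $v\in\cU$ with $u(g^{\otimes n}\circ v)=0$. By Lemma~\ref{LemLift}(ii), there is $w\in\cU$ with
$$g^{\otimes n}\circ(w\otimes v)\;=\;0\qquad\mbox{in $K^b\ba$.}$$
Now apply $H_F$. Since $F(w\otimes v)$ is an epimorphism, we find $H_F(g)^{\otimes n}=0$. If $H_F(g)$ were non-zero, it would be a monomorphism out of $\unit$, and so would its tensor powers. Thus $H_F(g)=0$, which proves $\ker H_u\subset\ker H_F$.

Now assume that $H_u(g)\neq0$, so that $H_u(g)$ is a monomorphism. Choose a distinguished triangle $B\xrightarrow{h}\unit\xrightarrow{g}C\to B[1]$. The long exact cohomology sequence shows that $H_u(h)=0$. By the above $H_F(h)=0$, and the long exact sequence for $F$ shows that $H_F(g)$ is a monomorphism. In particular it is non-zero.
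\end{proof}

\subsection{Universal property}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Set $J=\ker H_u$ and let $\bT_1$ be a tensor category. By Lemma~\ref{LemCreator} and Theorem~\ref{ThmCo}, composition with $H_u$ is an equivalence
\begin{equation}\label{EqGraded}
[\bT^{\mZ},\bT_1^{\mZ}]^\otimes_{ex}\;\xrightarrow{\sim}\;[(K^b\ba)/J,\bT_1^{\mZ}]^\otimes_{faith}.
\end{equation}
We deduce that $-\circ u:[\bT,\bT_1]^\otimes_{ex}\to[\ba,\bT_1]^\otimes_{faith}$ is an equivalence.

Take $F\in[\ba,\bT_1]^\otimes_{faith}$. By Proposition~\ref{PropKer}, $H_F$ defines an object on the right-hand side of \eqref{EqGraded}. So there is an exact monoidal functor $\Psi:\bT^{\mZ}\to\bT_1^{\mZ}$ with a monoidal isomorphism $\Psi\circ H_u\simeq H_F$. In particular $\Psi(u(X))\simeq F(X)$ is concentrated in degree $0$ for all $X\in\ba$. By (G'), every object of $\bT$ is a subquotient of some $u(X)$. Hence $\Psi$ restricts to an exact monoidal functor $\Phi:\bT\to\bT_1$, and $\Phi\circ u\simeq F$. This proves essential surjectivity.

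Next take $\Phi_1,\Phi_2\in[\bT,\bT_1]^\otimes_{ex}$ and a monoidal natural transformation $\eta:\Phi_1\circ u\to\Phi_2\circ u$. Applying $\eta$ termwise to complexes yields a monoidal natural transformation
$$\Phi_1^{\mZ}\circ H_u\;\simeq\; H_{\Phi_1\circ u}\;\to\; H_{\Phi_2\circ u}\;\simeq\;\Phi_2^{\mZ}\circ H_u,$$
where the isomorphisms come from exactness of $\Phi_1$ and $\Phi_2$. By \eqref{EqGraded}, it is induced by a monoidal natural transformation $\Phi_1^{\mZ}\to\Phi_2^{\mZ}$. The restriction of the latter to degree $0$ extends $\eta$. The extension is unique, because a natural transformation between exact functors is determined on subquotients of $u(X)$ by its value at $u(X)$.

Finally, if $\Ext^n_{\bT}=0$ for some $n\geq 1$, then (N) holds with $v=\id_{\unit}$.
\end{proof}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item Condition (G') only serves to identify the envelope with $\bT$. If $\bT$ is over $k$ and $u$ satisfies (F') and (N), then Proposition~\ref{PropKer} and \cite[Theorem~A(3)]{HomKer} show that $\ba$ has a weak abelian envelope with respect to tensor categories over $k$.
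\item Condition (N) cannot be omitted. By \cite{CS}, the second Delannoy category $\ba$ is the category of tilting objects in a tensor category $\bT$ with a lower finite highest weight structure. Thus $K^b\ba\to D^b\bT$ is an equivalence, and (G') and (F') hold. Yet $\ba$ has two local abelian envelopes, see \cite{CS}, and so no weak abelian envelope.
\end{enumerate}
\end{remark}

\section{Hereditary tensor categories}\label{SecHer}

An abelian category is {\bf hereditary} if $\Ext^2$ vanishes, in which case $\Ext^i=0$ for all $i\ge2$. Equivalently, each functor $\Ext^1(M,-)$ sends epimorphisms to surjections, or each $\Ext^1(-,M)$ sends monomorphisms to surjections.

\subsection{Existence of envelopes}

\begin{theorem}\label{ThmHer}
Let $\bT$ be a hereditary tensor category over $k$, and let $\ba\subset\bT$ be a full monoidal subcategory closed under duals and extensions. Let $\bW\subset\bT$ be the smallest full subcategory which contains $\ba$ and is closed under kernels and cokernels. Then $\bW$ is a tensor category, closed under extensions in $\bT$, and $\ba\to\bW$ is an abelian envelope.
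\end{theorem}

We need a lemma which does not involve the tensor product. Statements of this type are well known in the study of hereditary categories, compare \cite{Br}, but we give a full proof.

\begin{lemma}\label{LemWide}
The subcategory $\bW$ is closed under extensions, and each of its objects is a quotient of the kernel of a morphism in $\ba$.
\end{lemma}
\begin{proof}
Consider a short exact sequence $0\to N'\to N\to N''\to0$ and monomorphisms $N'\hookrightarrow A'$ and $N''\hookrightarrow A''$. Push out the sequence along the first monomorphism, and lift the resulting class along the surjection $\Ext^1(A'',A')\to\Ext^1(N'',A')$. With the snake lemma, this shows:
\begin{enumerate}
\item[(a)] $N$ embeds in an extension $A$ of $A''$ by $A'$, such that $A/N$ is an extension of $A''/N''$ by $A'/N'$.
\end{enumerate}
Dually, for epimorphisms $K'\tto N'$ and $K''\tto N''$:
\begin{enumerate}
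\item[(b)] $N$ is a quotient of an extension of $K''$ by $K'$.
\end{enumerate}

Let $\cE$ be the class of subobjects of objects of $\ba$, let $\cK$ be the class of kernels of morphisms in $\ba$, and let $\cQ$ be the class of quotients of objects in $\cK$. Since $\ba$ is full, $K\in\cK$ if and only if $K$ embeds in some $A\in\ba$ with $A/K\in\cE$. By (a), the class $\cE$ is closed under extensions, and hence so is $\cK$. By (b), so is $\cQ$.

The kernel of a morphism $\varphi:K\to K_0$ with $K,K_0\in\cK$ lies in $\cK$. Indeed, for $K\subset A$ as above, $A/\ker\varphi$ is an extension of $A/K\in\cE$ by $\im\varphi\in\cE$.

Let $\cW$ be the class of objects $M$ which admit an epimorphism $K_0\tto M$ with $K_0\in\cK$ and with kernel in $\cQ$. These are the cokernels of morphisms between objects of $\cK$, so $\ba\subset\cW\subset\bW$. We claim that for $M\in\cQ$:
\begin{enumerate}
\item[(c)] $M\in\cW$ if and only if every morphism $\varphi:Q\to M$ with $Q\in\cQ$ has its kernel in $\cQ$.
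\end{enumerate}
One direction is clear. For the other, choose $K_0\tto M$ as in the definition of $\cW$. The pullback $P=Q\times_MK_0$ is an extension of $Q$ by $\ker(K_0\to M)$, so there is an epimorphism $K\tto P$ with $K\in\cK$. The kernel of the composite $K\to K_0$ lies in $\cK$ and maps onto $\ker(P\to K_0)\simeq\ker\varphi$. This proves (c).

Now take $\varphi:M'\to M$ with $M,M'\in\cW$. By (c) we have $\ker\varphi\in\cQ$. Any morphism $Q\to\ker\varphi$ has the same kernel as the composite $Q\to M'$, so $\ker\varphi\in\cW$ by (c). With $K_0\tto M$ as before, the kernel of $K_0\tto\coker\varphi$ is an extension of $\im\varphi\in\cQ$ by $\ker(K_0\to M)\in\cQ$, so $\coker\varphi\in\cW$. Therefore $\cW=\bW$, and in particular $\bW\subset\cQ$.

Finally, let $M$ be an extension of $M''\in\cW$ by $M'\in\cW$, so that $M\in\cQ$. For $Q\to M$ with $Q\in\cQ$, set $Q'=\ker(Q\to M'')$. The kernel of $Q\to M$ is the kernel of the induced morphism $Q'\to M'$. Two applications of (c) show that it lies in $\cQ$, so $M\in\cW$.
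\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmHer}]
By Lemma~\ref{LemWide}, $\bW$ is an abelian subcategory of $\bT$ closed under extensions. Since the tensor product and the dualities are exact and preserve $\ba$, minimality of $\bW$ shows that they preserve $\bW$. So $\bW$ is a tensor category. It is hereditary, since $\Ext^1_{\bW}$ is the restriction of $\Ext^1_{\bT}$. By Theorem~\ref{ThmMain}, it remains to verify (G') and (F') for the inclusion $\ba\to\bW$.

By Lemma~\ref{LemWide}, any $M\in\bW$ is a quotient of $K=\ker d$ for some morphism $d:C^0\to C^1$ in $\ba$. Regard $d$ as a complex $C$. The distinguished triangle
$$K\to C\to(\coker d)[-1]\to K[1]$$
in $D^b\bW$ splits, because the last morphism lies in $\Ext^2_{\bW}(\coker d,K)=0$. A retraction $C\to K$, followed by $K\tto M$, verifies (G').

For $i=0$, condition (F') holds with $v=\id_{\unit}$ since $\ba$ is full. For $i\ge2$ there is nothing to prove. A class in $\Ext^1(\unit,Y)$ with $Y\in\ba$ is represented by a sequence $0\to Y\to V\xrightarrow{v}\unit\to0$. Here $V\in\ba$ by assumption, so $v\in\cU$, and the class vanishes after pullback along $v$.
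\end{proof}

\section{Symmetric envelopes without the quotient property}\label{SecSym}

\subsection{The construction}

\subsubsection{}\label{Setup} Let $\bS$ be a symmetric tensor category over $k$ in which every object is a finite direct sum of simple objects. Fix $X\in\bS$ with the following property.
\begin{enumerate}
\item[(L)] For every $n$, there is an exact symmetric monoidal functor from $\bS$ to a symmetric tensor category which sends $X$ to a direct sum of at least $n$ non-zero objects.
\end{enumerate}

\begin{example}\label{ExDel}
Such a pair $(\bS,X)$ exists over every field. Let $\bS$ be the Delannoy category, attached in \cite{HS} to the group $G$ of order-preserving bijections of $\mR$. It is a semisimple symmetric tensor category over $k$ in every characteristic, see \cite[\S1.1 and \S2]{HSS}. Let $X=\mathcal{C}(\mR)$ be the Schwartz space of $\mR$. Restriction to the stabiliser $G^{n+1}\subset G$ of $n$ points is a symmetric monoidal functor to the analogous tensor category for that group. It decomposes $X$ into $2n+1$ non-zero summands, one for each orbit on $\mR$.
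\end{example}

\subsubsection{} Let $\bT$ be the category of pairs $(M,\partial)$, where $M=\bigoplus_wM_w\in\bS^{\mZ}$ and $\partial$ is a family of morphisms
$$\partial:\;X\otimes M_w\to M_{w-1},$$
subject to no relations. Morphisms are the graded morphisms which commute with $\partial$. We call $w$ the {\bf weight}.

Thus $\bT$ consists of graded modules over the tensor algebra of $X$, which is a cocommutative Hopf algebra with $X$ primitive. Explicitly, $\partial$ acts on $M\otimes N$ by the Leibniz rule, and on $M^\ast$ by minus the transpose. With the symmetry of $\bS$, without any signs, $\bT$ is a symmetric tensor category over $k$. The forgetful functor to $\bS^{\mZ}$ is exact and faithful, so $\bT$ has objects of finite length and finite-dimensional morphism spaces.

\subsubsection{} We identify $\bS$ with the full subcategory of objects concentrated in weight $0$. Let $L\in\bT$ be the unit of $\bS$ placed in weight $1$. Both $L$ and $L^\ast$ are invertible, hence simple. Define $Y\in\bT$ by $Y_1=\unit$ and $Y_0=X$, with $\partial:X\otimes\unit\to X$ the canonical isomorphism. There is a short exact sequence
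\begin{equation}\label{EqY}
0\to X\to Y\to L\to0.
\end{equation}
Let $\ba\subset\bT$ be the smallest full subcategory, closed under extensions and direct summands, which contains the objects
\begin{equation}\label{EqGen}
A\otimes Y^{\otimes c}\otimes(Y^\ast)^{\otimes d},\qquad A\in\bS,\quad c,d\ge0.
\end{equation}
Up to isomorphism, these objects are closed under tensor products and duals. By exactness of both operations, so is $\ba$. Hence $\ba$ is a symmetric pseudo-tensor category.

\begin{theorem}\label{ThmSym}
For $(\bS,X)$ as in \ref{Setup}, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The inclusion $\ba\subset\bT$ is an abelian envelope.
\item We have $\Hom_{\bT}(M,L^\ast)=0$ for every $M\in\ba$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the theorem}

We use two lemmas.

\begin{lemma}\label{LemHer}
The category $\bT$ is hereditary.
\end{lemma}
\begin{proof}
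Any extension of $M$ by $N$ splits in $\bS^{\mZ}$. It is therefore isomorphic to $N\oplus M$, with the action modified by a morphism $\delta:X\otimes M\to N$ of weight $-1$. Every such $\delta$ defines an extension, and pushout along $N\to N'$ corresponds to composition with that morphism. As $\bS$ is semisimple, $\delta$ can be lifted along any epimorphism onto $N$. Hence $\Ext^1(M,-)$ sends epimorphisms to surjections.
\end{proof}

\begin{lemma}\label{LemVanish}
Set $P=Y^{\otimes c}\otimes(Y^\ast)^{\otimes d}$. If $z:B\to P_1$ is a morphism in $\bS$ with $\partial\circ(X\otimes z)=0$, then $z=0$.
\end{lemma}
\begin{proof}
The functors in (L) are faithful. After applying one of them, we can assume that $X=X_1\oplus\cdots\oplus X_n$ with all $X_i\neq0$ and $n\ge c+d$. Write $X_0=\unit$ for the weight $1$ part of $Y$. Forgetting $\partial$, we have $Y=\bigoplus_{i=0}^nX_i$ and
$$P=\bigoplus_\pi P_\pi,\qquad P_\pi=\bigotimes_{m\le c}X_{\pi(m)}\otimes\bigotimes_{m>c}X_{\pi(m)}^\ast,$$
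where $\pi$ runs over the functions $\{1,\dots,c+d\}\to\{0,\dots,n\}$. The weight of $P_\pi$ is the number of zeros of $\pi$ in positions $m\le c$, minus the number in positions $m>c$.

For $i\ge1$, the action of $X_i\subset X$ on $Y$ has only one non-zero component, the isomorphism $X_i\otimes X_0\to X_i$. Its action on $Y^\ast$ also has only one, namely $X_i\otimes X_i^\ast\to X_0^\ast$.

Suppose that $z\ne0$. Among its non-zero components $z_\pi:B\to P_\pi$, choose one for which $\pi$ has as few zeros as possible. Since $P_\pi$ has weight $1$, there is $a\le c$ with $\pi(a)=0$. Since $n\ge c+d$, some $i\in\{1,\dots,n\}$ is not a value of $\pi$. Let $\pi'$ be obtained from $\pi$ by changing the value at $a$ to $i$.

Consider the component $X_i\otimes B\to P_{\pi'}$ of $\partial\circ(X\otimes z)$. By the Leibniz rule, it is a sum of terms which factor through $X_i\otimes z_\rho$, where $\rho$ differs from $\pi'$ in exactly one position $m$. There are two possibilities.
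\begin{itemize}
\item We have $m\le c$, $\rho(m)=0$ and $\pi'(m)=i$. As $\pi'$ takes the value $i$ only at $a$, this forces $m=a$ and $\rho=\pi$.
\item We have $m>c$, $\rho(m)=i$ and $\pi'(m)=0$. Then $\rho$ has two zeros fewer than $\pi$, so $z_\rho=0$.
\end{itemize}
The component is therefore the composite of $X_i\otimes z_\pi$ with an isomorphism $X_i\otimes P_\pi\simeq P_{\pi'}$. This is non-zero, since $X_i\otimes-$ is faithful, and we have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSym}]
By Lemma~\ref{LemHer} and Theorem~\ref{ThmHer}, the closure $\bW$ of $\ba$ under kernels and cokernels is the abelian envelope of $\ba$. Moreover, $\bW$ is closed under tensor products, duals and extensions. It contains $\bS$, and it contains $L$ by \eqref{EqY}. Hence it contains every object of $\bT$ concentrated in a single weight. Any $M\in\bT$ has a finite filtration by the subobjects $\bigoplus_{w\le j}M_w$, with subquotients of that form. So $\bW=\bT$, which proves (i).

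Since $\ba$ is closed under duals, (ii) is equivalent to $\Hom_{\bT}(L,M)=0$ for all $M\in\ba$. The class of objects $M$ with this property is closed under extensions and direct summands. So it suffices to consider $M=A\otimes P$ as in \eqref{EqGen}. We have
$$\Hom_{\bT}(L,A\otimes P)\;\simeq\;\Hom_{\bT}(A^\ast\otimes L,P),$$
and the right-hand side consists of the morphisms $z:A^\ast\to P_1$ in $\bS$ with $\partial\circ(X\otimes z)=0$. It vanishes by Lemma~\ref{LemVanish}.
\end{proof}

\subsection{Consequences}

\begin{corollary}
Over every field $k$, there is a symmetric pseudo-tensor category $\ba$ with an abelian envelope $\ba\subset\bT$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\bT$ is symmetric, with objects of finite length and finite-dimensional morphism spaces;
\item some simple object of $\bT$ is not a quotient of any object of $\ba$;
\item no faithful monoidal functor from $\ba$ to a tensor category satisfies {\rm (G)} and {\rm (F)}.
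\end{enumerate}
In particular, Theorem~\ref{ThmMain} is strictly more general than Theorem~\ref{ThmCo}, already for full symmetric functors.
\end{corollary}
\begin{proof}
Parts (i) and (ii) follow from Theorem~\ref{ThmSym} and Example~\ref{ExDel}. A functor as in (iii) would be a weak abelian envelope by Theorem~\ref{ThmCo}. It would thus be equivalent to $\ba\subset\bT$, which does not satisfy (G).
\end{proof}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item By \cite[\S2.5]{CEOP}, the inclusion $\ba\subset\bT$ is also an abelian envelope in the symmetric sense, where all functors are required to respect the symmetry.
\item The class $\xi\in\Ext^1(L,X)\simeq\Ext^1(\unit,X\otimes L^\ast)$ of \eqref{EqY} shows directly that $n=2$ is needed in (N). Its tensor square vanishes. If $\xi$ itself vanished after pullback along $v:V\to\unit$ in $\cU$, then $v\otimes L$ would lift to a non-zero morphism $V\otimes L\to Y$. This would give a non-zero morphism $V\otimes Y^\ast\to L^\ast$, contradicting Theorem~\ref{ThmSym}(ii).
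\item Some largeness assumption such as (L) is unavoidable: by \cite[Theorem~B(1)]{CEOP}, pseudo-tensor subcategories of the representation category of an affine group scheme have abelian envelopes with the quotient property. We leave open whether there is a symmetric example in which $\ba$ is finitely generated.
\end{enumerate}
\end{remark}

\end{document}
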